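\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SY}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\SU}{\mathrm{SU}_2}
\newcommand{\PSU}{\mathrm{PSU}_2}
\newcommand{\Sl}{\mathfrak{sl}_2(\C)}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\la}{\lambda}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\un}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
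\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Isospectral sets of finite type minimal annuli]{Isospectral sets of finite type minimal annuli in $\SY^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hauswirth, Kilian and Schmidt on the isospectral sets of finite type minimal annuli in $\SY^2\times\R$. For a smooth spectral curve we maximize one coefficient of the potential over the closure of an orbit. A polynomial identity shows that the maximum is always attained at the same potential, so there is only one orbit, and it is a torus. For singular spectral curves we obtain the product decomposition from simple factors and a linear differential equation.
\end{abstract}

\maketitle

\section*{Introduction}

The horizontal part of a conformal minimal immersion into $\SY^2\times\R$ is a harmonic map into $\SY^2$. Such surfaces are therefore accessible to the methods developed for harmonic tori and constant mean curvature tori \cite{Bob,Hit,PinS}. An immersion of finite type is generated by a \emph{potential}, which is a $2\times2$ matrix $\xi$ of Laurent polynomials in a parameter $\la$. The polynomial $a=-\la\det\xi$ has even degree $2g$ and defines the \emph{spectral curve}. The potentials with a given $a$ form the \emph{isospectral set} $I(a)$, on which the group $\C^g$ acts. Hauswirth, Kilian and Schmidt \cite{HKS} determined the structure of these sets, and our purpose is to simplify the proof of their result.

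The central assertion is that $I(a)$ is a single orbit and a $g$-dimensional torus when the roots of $a$ are simple. One way to the torus is to identify $I(a)$, by means of eigenbundles, with a real part of the Picard group of the spectral curve, see \cite{Hit} and \cite[Lemma~2.4]{KS}. The proof in \cite{HKS} varies $a$ instead. It shows that $\xi\mapsto a$ is a fibre bundle over the polynomials with simple roots, that this base is connected, and that one special fibre is connected. For $g=2$, Knopf, Pe\~na Hoepner and Schmidt \cite[Theorem~2.1]{KPS} show by explicit calculation that the size of the residue of $\xi$ is a Morse function whose critical points are the four off-diagonal potentials, and that each orbit contains all four. In the singular case they take its extrema on orbit closures. Similar critical point arguments give amplitude bounds for other integrable equations \cite{BT,Wri}.

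We take from \cite{KPS} this function and the idea of maximizing it over orbit closures. The new step is Proposition~\ref{th:local}, where the two identities \eqref{eq:squares} and \eqref{eq:key} show for every $g$ that at most one off-diagonal potential is a local maximum. Then every orbit contains this potential. The polynomial $a$ stays fixed, and neither line bundles on the spectral curve nor Morse theory are needed. The implicit function theorem is applied only at off-diagonal potentials, since smoothness at the other points follows from transitivity. Apart from basic facts on manifolds and Lie groups, the only result we quote is the Iwasawa decomposition, by which the action is defined.

Section~1 introduces potentials and the action. In Section~2 we prove the first three parts of the theorem below. Section~3 treats the fourth part and ends with a description of all orbits. The elementary steps concerning the action, compactness and the removal of roots follow \cite{HKS}, as does the use of simple factors, and we include their proofs. The set $\calM_g$ of admissible polynomials is given in Definition~\ref{def:iso}.

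\begin{theorem*}[\cite{HKS}]
Let $a\in\calM_g$.
\begin{enumerate}
\item $I(a)$ is compact.
\item If all roots of $a$ are simple, then $I(a)$ is a single orbit, and a submanifold diffeomorphic to $(\SY^1)^g$.
\item Let $\alpha\in\SY^1$ be a multiple root, and write $a=-\bar\alpha(\la-\alpha)^2\tilde a$. Then $I(a)\cong I(\tilde a)$.
\item Let $\alpha\notin\SY^1$ be a root of order $m\ge2$, and write $a=(\la-\alpha)^2(1-\bar\alpha\la)^2\tilde a$. The subsets $I_0(a)$ and $I_1(a)$ of $I(a)$ defined by $\xi(\alpha)=0$ and $\xi(\alpha)\ne0$ are invariant, and
\[
I_0(a)\cong I(\tilde a),\qquad I_1(a)\cong G\times I_1(\tilde a),\qquad
G=\begin{cases}\C^\times&\text{if }m=2,\\ \C&\text{if }m\ge3.\end{cases}
\]
If $m\le3$, then $I_1(\tilde a)=I(\tilde a)$, so the two parts are $I(\tilde a)$ and $G\times I(\tilde a)$.
\end{enumerate}
\end{theorem*}

Here $\cong$ denotes a diffeomorphism. Since $I(\tilde a)$ can be singular, we use the standard convention that a map between subsets of manifolds is smooth if it locally extends to a smooth map. If $\tilde a$ has simple roots, then both parts in (4) are submanifolds by (2). The sign in (3) is that of \cite[Lemma~4.7]{HKS}. Part (4) is stated in \cite{HKS} for a double root, and Remark~\ref{rem:four} shows that $I_1(\tilde a)$ cannot be replaced by $I(\tilde a)$ for roots of arbitrary order.

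\section{Potentials and the isospectral action}

Let $\C^n[\la]$ be the space of polynomials of degree at most $n$. For $p\in\C^n[\la]$ put
\[
p^*(\la)=\la^n\,\overline{p(1/\bar\la)},
\]
where $n$ always refers to the space in which $p$ was introduced. Then $(pq)^*=p^*q^*$, and $p^*=\la^n\bar p$ on $\SY^1$. The real vector spaces
\[
\calR^n=\{p\in\C^n[\la]\mid p^*=p\},\qquad \calW=\{v\in\C^g[\la]\mid v(0)\in\R\}
\]
have dimensions $n+1$ and $2g+1$. Let $\calV_g$ be the space of Laurent polynomials $\xi=\sum_{d=-1}^g\hat\xi_d\la^d$ with coefficients in $\Sl$ which satisfy the {\bf reality condition}
\begin{equation}\label{eq:real}
\bar\xi^{\,t}=-\la^{1-g}\xi\quad\text{on }\SY^1.
\end{equation}

\begin{definition}\label{def:iso}
The set $\calP_g$ of {\bf potentials} consists of all $\xi\in\calV_g$ with
$\hat\xi_{-1}\in\bigl(\begin{smallmatrix}0&\mi\R^+\\0&0\end{smallmatrix}\bigr)$ and $\tr(\hat\xi_{-1}\hat\xi_0)\neq0$. Put
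\[
\calM_g=\{a\in\calR^{2g}\mid a(0)\ne0,\ \la^{-g}a\le0\text{ on }\SY^1\}.
\]
The {\bf isospectral set} of $a\in\calM_g$ is $I(a)=\{\xi\in\calP_g\mid-\la\det\xi=a\}$.
\end{definition}

We omit the normalization $|a(0)|=\frac1{16}$ of \cite{HKS}, which amounts to scaling $\xi$ by a positive number. Written out, the potentials are the matrices
\[
\xi=\mi\begin{pmatrix}u&\la^{-1}v\\ v^*&-u\end{pmatrix}
\quad\text{with}\quad u\in\calR^{g-1},\quad v\in\calW,\quad v(0)>0,\quad \deg v=g.
\]
We write $\xi=(u,v)$ and regard $\calP_g$ as an open subset of $\calR^{g-1}\times\calW$. The equation of $I(a)$ is
\begin{equation}\label{eq:a}
\la u^2+vv^*=-a,
\end{equation}
and it implies
\begin{equation}\label{eq:circle}
|u|^2+|v|^2=|a|\quad\text{on }\SY^1.
\end{equation}
A {\bf root} of $\xi$ is a point of $\C^\times$ at which the whole matrix vanishes. It is a multiple root of $a$. By \eqref{eq:real} the roots of $\xi$, with their orders, are symmetric under $\la\mapsto1/\bar\la$. The function which we shall maximize is
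\[
\beta(\xi)=v(0).
\]

\subsection*{The action.}
Let $\Lambda\SL$ and $\Lambda\SU$ be the groups of smooth maps from $\SY^1$ to $\SL$ and $\SU$. Let $\Lambda^+$ consist of the loops $B\in\Lambda\SL$ which extend holomorphically to the unit disk with $B(0)=\bigl(\begin{smallmatrix}\rho&*\\0&1/\rho\end{smallmatrix}\bigr)$ and $\rho>0$. The {\bf Iwasawa decomposition} \cite[Theorem~8.1.1]{PreS}, with $B(0)$ normalized by Gram--Schmidt, states that the product map $\Lambda\SU\times\Lambda^+\to\Lambda\SL$ is a diffeomorphism.

Let $\calT_g\cong\C^g$ be the additive group of all $f=\sum_{j=0}^{g-1}t_j\la^{-j}$. For $f\in\calT_g$ and $\xi\in\calP_g$ decompose $\exp(f\xi)=FB$. This product commutes with $\xi$, so we can define the {\bf isospectral action} by
\[
\pi(f)\xi=B\xi B^{-1}=F^{-1}\xi F.
\]

\begin{proposition}\label{th:action}
This is a smooth action of $\calT_g$ on $\calP_g$. It preserves $a$, and it preserves the roots of $\xi$ with their orders.
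\end{proposition}

\begin{proof}
The loop $B\xi B^{-1}$ has no Fourier modes below $\la^{-1}$, and its residue is $\rho^2\hat\xi_{-1}$. Being equal to $F^{-1}\xi F$, it satisfies \eqref{eq:real}, so it has no modes above $\la^g$. Conjugation preserves $a$, and hence $\tr(\hat\xi_{-1}\hat\xi_0)=a(0)$. Thus $\xi'=\pi(f)\xi$ is a potential, which depends smoothly on $(f,\xi)$. Conjugation by $B$ preserves the roots in the closed unit disk, and these determine the others. Finally, if $\exp(f'\xi')=F'B'$, then
\[
\exp((f+f')\xi)=F\exp(f'\xi')B=(FF')(B'B),
\]
so $\pi(f+f')=\pi(f')\pi(f)$.
\end{proof}

Differentiating the decomposition of $\exp(sf\xi)$ at $s=0$ gives
\begin{equation}\label{eq:split}
f\xi=X+Y,\qquad \tfrac{d}{ds}\big|_{s=0}\pi(sf)\xi=[Y,\xi].
\end{equation}
Here $X$ is skew-hermitian on $\SY^1$, while $Y$ is holomorphic in the disk and $Y_{11}(0)=\dot\rho$ is real.

\begin{lemma}\label{th:increase}
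If $u\ne0$, then the orbit of $\xi=(u,v)$ contains a potential with a larger value of $\beta$.
\end{lemma}

\begin{proof}
Take the element $f\in\calT_g$ which equals $\overline{\mi u}$ on $\SY^1$. Then $|u|^2=X_{11}+Y_{11}$ on $\SY^1$. Since $X_{11}$ is imaginary, $\dot\rho$ is the mean value of $|u|^2$, which is positive. Now use $\beta(\pi(sf)\xi)=\rho(s)^2\beta(\xi)$.
\end{proof}

\begin{lemma}\label{th:open}
Suppose that $\xi\in I(a)$ has no roots and that $I(a)$ is a $g$-dimensional submanifold near $\xi$. Then the orbit of $\xi$ is a neighborhood of $\xi$ in $I(a)$.
\end{lemma}

\begin{proof}
It suffices to show that the real linear map $f\mapsto[Y,\xi]$ has rank at least $g$. We argue as in \cite[Proposition~4.11]{HKS}. Suppose $[Y,\xi]=0$. A nonzero element of $\Sl$ spans its own centralizer, and $\la\xi$ vanishes nowhere. Hence $Y=\la h\xi$ with $h$ holomorphic in the disk and continuous up to $\SY^1$. As $X=(f-\la h)\xi$ is skew-hermitian, \eqref{eq:real} gives
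\[
f-\la h=\la^{1-g}\,\overline{(f-\la h)}\quad\text{on }\SY^1.
\]
The function $h$ does not contribute to the modes $\la^{1-g},\dots,\la^0$ on either side, so $t_j=\bar t_{g-1-j}$ for all $j$. Thus the kernel has real dimension at most $g$, while $\calT_g$ has real dimension $2g$.
\end{proof}

\section{Isospectral set}

\begin{proof}[Proof of part (1)]
Equation \eqref{eq:a} gives $v(0)v^*(0)=-a(0)\ne0$. Therefore $I(a)$ is the closed subset of $\calR^{g-1}\times\calW$ defined by \eqref{eq:a} and $v(0)\ge0$. It is bounded by \eqref{eq:circle}.
\end{proof}

\subsection*{Simple roots.}
Suppose that all roots of $a$ are simple. None of them lies on $\SY^1$, because $\la^{-g}a$ does not change sign there. Since $a=a^*$, exactly $g$ roots $r_1,\dots,r_g$ lie outside the unit circle, and the others are $1/\bar r_j$. Hence there is a unique $c>0$ for which
\[
v_a=c\prod_{j=1}^g(1-\la/r_j)
\]
satisfies $v_av_a^*=-a$. This is the Fej\'er--Riesz factorization. The potential $(0,v_a)$ is the only element $(0,v)$ of $I(a)$ for which all roots of $v$ lie outside the unit circle.

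\begin{proposition}\label{th:local}
Let $a$ have simple roots, and let $\xi=(0,v)\in I(a)$. Then $I(a)$ is a $g$-dimensional submanifold near $\xi$. If $\beta|_{I(a)}$ has a local maximum at $\xi$, then $v=v_a$.
\end{proposition}

\begin{proof}
The polynomials $v$ and $v^*$ are coprime, since their product is $-a$. The derivative of the left side of \eqref{eq:a} with respect to $v$ is
\[
S:\calW\to\calR^{2g},\qquad S(z)=vz^*+v^*z.
\]
If $S(z)=0$, then $v$ divides $z$. So $z$ is a real multiple of $v$, and $S(v)\neq0$ forces $z=0$. Both spaces have dimension $2g+1$, so $S$ is invertible. By the implicit function theorem, $I(a)$ is near $\xi$ the graph of a smooth map $u\mapsto v+z(u)$, defined near $0\in\calR^{g-1}$. This proves the first claim.

On this graph \eqref{eq:a} reads $S(z)=-\la u^2-zz^*$, so $z(u)=-S^{-1}(\la u^2)+O(\|u\|^4)$. Define the linear form $\ell:\calR^{2g}\to\R$ by $\ell(S(z))=z(0)$. At a local maximum of $\beta$ we then have
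\[
\ell(\la u^2)\ge0\quad\text{for all }u\in\calR^{g-1}.
\]
Let $r$ be a root of $v$. Write $v=(\la-r)w$ with $w\in\C^{g-1}[\la]$, so that $v^*=(1-\bar r\la)w^*$. Both $w+w^*$ and $\mi(w-w^*)$ belong to $\calR^{g-1}$, and
\begin{equation}\label{eq:squares}
(w+w^*)^2+\bigl(\mi(w-w^*)\bigr)^2=4ww^*.
\end{equation}
Hence $\ell(\la ww^*)\ge0$. The polynomial $z=(\la+r)w$ has $z(0)=-v(0)$, so it belongs to $\calW$, and
\begin{equation}\label{eq:key}
S(z)=\bigl((\la-r)(1+\bar r\la)+(1-\bar r\la)(\la+r)\bigr)ww^*=2(1-|r|^2)\,\la ww^*.
\end{equation}
Applying $\ell$ gives $2(1-|r|^2)\,\ell(\la ww^*)=-v(0)<0$. Thus $|r|>1$ for every root of $v$, which means that $v=v_a$.
\end{proof}

\begin{proof}[Proof of part (2)]
Let $\calO\subset I(a)$ be an orbit. Its closure is compact and invariant. Let $\xi$ maximize $\beta$ on this closure. By Lemma~\ref{th:increase} we have $\xi=(0,v)$. As $a$ has simple roots, $\xi$ has no roots. So by Proposition~\ref{th:local} and Lemma~\ref{th:open} the orbit of $\xi$ is a neighborhood of $\xi$ in $I(a)$. It therefore meets $\calO$, and hence equals $\calO$. In particular $\xi$ is a local maximum of $\beta$ on $I(a)$, so $\xi=(0,v_a)$. Thus every orbit contains $(0,v_a)$, and there is exactly one orbit.

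The diffeomorphisms $\pi(f)$ of $\calP_g$ preserve $I(a)$ and move $\xi$ to any of its points. Hence $I(a)$ is a $g$-dimensional submanifold everywhere, and it is diffeomorphic to the quotient of $\calT_g$ by the stabilizer of $\xi$. This quotient is a compact connected commutative Lie group, that is, a torus.
\end{proof}

\subsection*{Removing roots.}
Let $a\in\calM_g$ be arbitrary again, and suppose that $a=q^2\tilde a$ with a polynomial $\tilde a$ and $q\in\calR^d$. Then $q(0)\neq0$, and $\tilde a\in\calM_{g-d}$ because $\la^{-d}q^2=|q|^2$ on $\SY^1$. Put $\varepsilon=|q(0)|/q(0)$. The injective linear map $\iota_q(\tilde u,\tilde v)=(q\tilde u,\varepsilon q\tilde v)$ preserves the sign of $v(0)$ and multiplies the left side of \eqref{eq:a} by $q^2$. It therefore restricts to a diffeomorphism
\begin{equation}\label{eq:divide}
\iota_q:I(\tilde a)\to\{(u,v)\in I(a)\mid q\text{ divides }u\text{ and }v\}.
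\end{equation}

\begin{proof}[Proof of part (3)]
Take $q=c(\la-\alpha)$ with $c^2=-\bar\alpha$, so that $q\in\calR^1$. By \eqref{eq:circle} we have $u(\alpha)=v(\alpha)=0$ on all of $I(a)$. Hence the right side of \eqref{eq:divide} is $I(a)$.
\end{proof}

\section{Bubbletons}

Let $\alpha\notin\SY^1$ be a root of $a$ of order $m\ge2$, and write
\[
a=p^2\tilde a,\qquad p=(\la-\alpha)(1-\bar\alpha\la)\in\calR^2.
\]
The potentials in $I_1(a)$ are nonzero and nilpotent at $\alpha$. They arise from $I(\tilde a)$ by dressing with simple factors \cite{TerU}, which on the surface adds a bubbleton.

\subsection*{Simple factors.}
We use the factorization of \cite[Section~6]{HKS}, but normalize the residue only at the end. Put $\hat I(a)=\{\xi\in\calV_g\mid-\la\det\xi=a\}$. For $\xi\in\hat I(a)$ the function $\det(\la\xi)=-\la a$ has a simple zero at $0$, so $\hat\xi_{-1}$ is nonzero and nilpotent. Such a matrix is conjugated into $\bigl(\begin{smallmatrix}0&\mi\R^+\\0&0\end{smallmatrix}\bigr)$ by a unique element of $\PSU=\SU/\{\pm\un\}$, which depends smoothly on the matrix. Thus conjugation gives a diffeomorphism
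\begin{equation}\label{eq:slice}
\PSU\times I(a)\cong\hat I(a).
\end{equation}

\begin{proposition}\label{th:dress}
The set $I_1(a)$ is diffeomorphic to
\[
E=\{(\eta,L)\in I_1(\tilde a)\times\CP\mid L\text{ is not an eigenline of }\eta(\alpha)\}.
\]
\end{proposition}

\begin{proof}
For $L\in\CP$ let $h_L$ act as $\la-\alpha$ on $L$ and as $1-\bar\alpha\la$ on $L^\perp$. For $\eta\in\hat I(\tilde a)$ put $\Phi(\eta,L)=p\,h_L\eta h_L^{-1}$. In a unitary basis adapted to $L\oplus L^\perp$,
\begin{equation}\label{eq:Phi}
\Phi(\eta,L)=\begin{pmatrix}p\,\eta_{11}&(\la-\alpha)^2\eta_{12}\\(1-\bar\alpha\la)^2\eta_{21}&-p\,\eta_{11}\end{pmatrix}.
\end{equation}
On $\SY^1$ the matrix $h_L$ is a scalar multiple of a unitary matrix, and $\bar p=\la^{-2}p$. So the reality conditions for $\eta$ and $\xi=\Phi(\eta,L)$ are equivalent, and $\xi\in\hat I(a)$. By \eqref{eq:Phi} we have $\xi(\alpha)\ne0$ exactly when $L$ is not an eigenline of $\eta(\alpha)$, and then $L^\perp=\ker\xi(\alpha)$.

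Conversely, let $\xi\in\hat I(a)$ with $\xi(\alpha)\ne0$, and define $L$ by $L^\perp=\ker\xi(\alpha)$. In an adapted basis $\xi_{11}$ and $\xi_{12}$ vanish at $\alpha$, and $\xi_{21}$ does not. Since $\xi_{11}^2+\xi_{12}\xi_{21}=a/\la$, the entry $\xi_{12}$ vanishes to second order. By the reality condition $\xi_{11}$ is then divisible by $p$, and $\xi_{21}$ by $(1-\bar\alpha\la)^2$. Hence $\xi=\Phi(\eta,L)$ for a unique $\eta\in\hat I(\tilde a)$. The line $L$ depends smoothly on $\xi$. So does $\eta$, since division by a fixed polynomial is linear.

Thus $\Phi$ maps the pairs in $\hat I(\tilde a)\times\CP$ with $\eta(\alpha)L\not\subset L$ diffeomorphically onto $\{\xi\in\hat I(a)\mid\xi(\alpha)\ne0\}$. By \eqref{eq:slice} these two sets are $\PSU\times E$ and $\PSU\times I_1(a)$. As $\Phi(U\eta U^{-1},UL)=U\Phi(\eta,L)U^{-1}$ for $U\in\SU$, the map $\Phi$ induces a diffeomorphism $E\to I_1(a)$.
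\end{proof}

\subsection*{The product structure.}
To see that $E$ is a product we need an eigenvector of $\eta(\alpha)$ which depends smoothly on $\eta$. At $\la=0$ all matrices $\la\eta$ have the same kernel. We carry it to $\alpha$ by Kato's parallel transport \cite{Kato}.

\begin{lemma}\label{th:vector}
There are a number $\nu$ with $\nu^2=\tilde a(\alpha)/\alpha$ and a smooth map $e:I_1(\tilde a)\to\C^2\setminus\{0\}$ with $\eta(\alpha)\,e(\eta)=\nu\,e(\eta)$.
\end{lemma}

\begin{proof}
Choose a smooth path $\la(s)$, $0\le s\le1$, which equals $s^2$ near $s=0$ and $\alpha+(1-s)^2$ near $s=1$, and which avoids the zeroes of $\la\tilde a$ for $0<s<1$. Along this path $\la\tilde a$ has a smooth square root $y(s)$. For $\eta\in I_1(\tilde a)$ the matrix
\[
K(s)=(\la\eta)|_{\la=\la(s)}-y(s)\un
\]
has determinant zero. It does not vanish, because its trace is nonzero for $0<s<1$ and its traceless part is nonzero at both ends. So the orthogonal projection onto its kernel is $P=\un-\bar K^tK/\tr(\bar K^tK)$, which is smooth in $(s,\eta)$. Solve the linear equation
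\[
\dot\psi=\dot P\psi,\qquad\psi(0)=(1,0)^t\in\ker K(0).
\]
From $P^2=P$ we get $P\dot P=\dot P(\un-P)$. Hence $\delta=(\un-P)\psi$ satisfies $\dot\delta=-\dot P\delta$ and $\delta(0)=0$, and vanishes identically. Now $e=\psi(1)$ and $\nu=y(1)/\alpha$ have the required properties.
\end{proof}

\begin{proof}[Proof of part (4)]
Both sets are invariant by Proposition~\ref{th:action}, and \eqref{eq:divide} with $q=p$ gives $I_0(a)\cong I(\tilde a)$. If $m\le3$, then $\alpha$ is not a multiple root of $\tilde a$, so $I_1(\tilde a)=I(\tilde a)$.

It remains to show $E\cong G\times I_1(\tilde a)$. Complete $e=(e_1,e_2)^t$ to a basis by $e'=(-\bar e_2,\bar e_1)^t$. In this basis
\[
\eta(\alpha)=\begin{pmatrix}\nu&k\\0&-\nu\end{pmatrix}
\]
with a smooth function $k$ of $\eta$. Every line other than the eigenline $\C e$ is spanned by $xe+e'$ for a unique $x\in\C$, and it is an eigenline exactly when $2\nu x+k=0$. If $m=2$, then $\nu\ne0$, and $(\eta,L)\mapsto(2\nu x+k,\eta)$ is a diffeomorphism of $E$ onto $\C^\times\times I_1(\tilde a)$. If $m\ge3$, then $\nu=0$ and $k$ vanishes nowhere, so $(\eta,L)\mapsto(x,\eta)$ is a diffeomorphism onto $\C\times I_1(\tilde a)$.
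\end{proof}

\begin{remark}\label{rem:four}
For $a=-p^4$, applying (4) twice gives $I_1(a)\cong\C\times\C^\times$. By (1) and (4) the set $I(\tilde a)=I(-p^2)$ is the one-point compactification of $\C^\times$, whose second homology is nonzero. So in this case $I_1(a)$ is not homeomorphic to $G\times I(\tilde a)$.
\end{remark}

\subsection*{Orbits.}
The proof of the theorem is complete. We add the decomposition of an arbitrary isospectral set into orbits, which is described in \cite{HKS,KS}.

\begin{corollary}
Let $\xi\in I(a)$ have $d$ roots, counted with their orders. The orbit of $\xi$ consists of all potentials in $I(a)$ which have the same roots with the same orders. It is a submanifold diffeomorphic to a commutative Lie group of dimension $g-d$. Its closure consists of the potentials in $I(a)$ which vanish at least to these orders.
\end{corollary}

\begin{proof}
Let $I^\circ(a)$ be the open subset of potentials without roots. We show by induction on $g$ that if $a$ has no roots on $\SY^1$, then $I^\circ(a)$ is a connected $g$-dimensional submanifold and dense in $I(a)$. For simple roots this is (2). Otherwise pick a multiple root $\alpha$. Since $\Phi$ does not affect roots other than $\alpha$ and $1/\bar\alpha$, the diffeomorphism in (4) restricts to $I^\circ(a)\cong G\times I^\circ(\tilde a)$. For density, note that $\Phi$ maps $\hat I(\tilde a)\times\CP$ onto $\hat I(a)$. Indeed, if $\xi(\alpha)=0$ and $L^\perp$ is an eigenline of $\frac{d\xi}{d\la}(\alpha)$, then $\xi$ has the form \eqref{eq:Phi}. The pairs in which $\eta$ has no roots and $\eta(\alpha)L\not\subset L$ are dense by induction, and their images have no roots. This completes the induction. By Lemma~\ref{th:open} and connectedness, $I^\circ(a)$ is a single orbit.

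For a general $\xi$ choose $q\in\calR^d$ with the same roots and orders. Then $\xi=\iota_q\eta$ with $\eta\in I^\circ(a/q^2)$, and $a/q^2$ has no roots on $\SY^1$ by \eqref{eq:circle}. Given $\tilde f\in\calT_{g-d}$, let $f\in\calT_g$ be the Laurent series of $\tilde f/q$ at $0$ with the positive powers deleted. Then $fq=\tilde f+\la h$ with a polynomial $h$, and $\exp(\la h\eta)\in\Lambda^+$. So $\exp(fq\eta)$ and $\exp(\tilde f\eta)$ have the same unitary factor. Moreover $\iota_q\eta=qD\eta D^{-1}$ with $D=\operatorname{diag}(\varepsilon,1)$, and $D$ normalizes $\Lambda\SU$ and $\Lambda^+$. Hence $\pi(f)\xi=\iota_q\pi(\tilde f)\eta$. Together with Proposition~\ref{th:action} this shows that the orbit of $\xi$ is the submanifold $\iota_qI^\circ(a/q^2)$, whose closure is $\iota_qI(a/q^2)$. It is diffeomorphic to the quotient of $\calT_g$ by the stabilizer of $\xi$.
\end{proof}

\begin{thebibliography}{11}

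\bibitem{BT}
M.~Bertola and A.~Tovbis, \emph{Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. \textbf{354} (2017), 525--547.

\bibitem{Bob}
A.~I. Bobenko, \emph{All constant mean curvature tori in $\R^3$, $\SY^3$, $\mathbb{H}^3$ in terms of theta-functions}, Math. Ann. \textbf{290} (1991), 209--245.

\bibitem{HKS}
L.~Hauswirth, M.~Kilian, and M.~U. Schmidt, \emph{Finite type minimal annuli in $\SY^2\times\R$}, Illinois J. Math. \textbf{57} (2013), no.~3, 697--741. Numbering as in arXiv:1210.5606.

\bibitem{Hit}
N.~Hitchin, \emph{Harmonic maps from a 2-torus to the 3-sphere}, J. Differential Geom. \textbf{31} (1990), no.~3, 627--710.

\bibitem{Kato}
T.~Kato, \emph{On the adiabatic theorem of quantum mechanics}, J. Phys. Soc. Japan \textbf{5} (1950), 435--439.

\bibitem{KS}
M.~Kilian and M.~U. Schmidt, \emph{On the moduli of constant mean curvature cylinders of finite type in the 3-sphere}, arXiv:0712.0108, 2007.

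\bibitem{KPS}
M.~Knopf, R.~Pe\~na Hoepner, and M.~U. Schmidt, \emph{Solutions of the sinh-Gordon equation of spectral genus two and constrained Willmore tori I}, arXiv:1708.00887, 2017.

\bibitem{PinS}
U.~Pinkall and I.~Sterling, \emph{On the classification of constant mean curvature tori}, Ann. of Math. \textbf{130} (1989), 407--451.

\bibitem{PreS}
A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford Mathematical Monographs, Oxford University Press, 1986.

\bibitem{TerU}
C.-L. Terng and K.~Uhlenbeck, \emph{B\"acklund transformations and loop group actions}, Comm. Pure Appl. Math. \textbf{53} (2000), 1--75.

\bibitem{Wri}
O.~C. Wright III, \emph{Maximal densities of finite-gap solutions of the sine-Gordon equation}, arXiv:2607.03555, 2026.

\end{thebibliography}

\end{document}
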